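\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\HC}{\overline{\mathcal H}}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of the P\'olya-Schur Master Theorems]{A Short Proof of the P\'olya-Schur Master Theorems for Circular Domains and their Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Borcea-Br\"and\'en classification of the linear operators that keep the zeros of polynomials in a closed circular domain or on its boundary, in both its algebraic and its transcendental form. For real zeros, the necessity of the condition on the symbol $F$ follows from comparing $|F(z,w)|$ with $|F(z,\bar w)|$. The proof uses no polarization, no Hermite-Biehler theorem and no Sz\'asz inequality in several variables. For closed disks and for circles we supply a degree condition without which the original statements fail.
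\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A common way to locate the zeros of a polynomial is to obtain it from a simpler one by a linear operation whose effect on zeros is under control. One would therefore like to know all such operations. For $\Omega\subseteq\CC$, write $\pi(\Omega)$ for the set of non-zero polynomials having no zero outside $\Omega$, and $\pi_n(\Omega)$ for those of degree at most $n$.

\begin{problem}\label{pb1}
Which linear operators send $\pi(\Omega)$ into $\pi(\Omega)\cup\{0\}$?
\end{problem}

\begin{problem}\label{pb2}
Given $n$, which linear operators send $\pi_n(\Omega)\setminus\pi_{n-1}(\Omega)$ into $\pi(\Omega)\cup\{0\}$?
\end{problem}

P\'olya and Schur \cite{PS} answered the first question for diagonal operators and $\Omega=\RR$. Borcea and Br\"and\'en \cite{BB} treated arbitrary operators when $\Omega$ is a line, a circle, a closed half-plane, a closed disk or the complement of an open disk. Their master theorems say that, apart from operators of very small rank, the preservers are recognized by the non-vanishing of a symbol in two variables. We reprove all of them, that is, Theorems~2--8 of \cite{BB} in the numbering of the arXiv version, together with their corollaries. The statements for closed disks and circles have to be amended, as Remarks~\ref{r1} and~\ref{r2} show.

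The original proof derives sufficiency from the Grace-Walsh-Szeg\H{o} theorem. For necessity in the real case it shows that interlacing is preserved, passes to stability by the Hermite-Biehler theorem, and runs a homotopy among strictly stable polynomials. Complex operators preserving real zeros need a separate induction, the transcendental theorems need a Hermite-Biehler theorem in two variables, and general circular domains need a case analysis of degrees. The extension to several variables in \cite{BB2}, surveyed in \cite{Wa}, rests on polarization, the Lieb-Sokal lemma \cite{LS} and multivariate versions of the theorems of Hermite-Biehler, Obreschkoff and Sz\'asz. Knese \cite{Kn} later improved the last of these using determinantal representations.

The works closest to ours are those of Leake \cite{Le} and of Br\"and\'en and Chasse \cite{BC}. Leake simplified the theory in bounded degree by basing it on Grace's apolarity theorem, counting zeros at infinity, and letting the target region be independent of the source region. We use all three ideas. Br\"and\'en and Chasse also allow an arbitrary target region. Their analog of the real necessity statement \cite[\S2]{BC} combines the Hermite-Biehler and Hermite-Kakeya theorems with a connectedness argument and a homotopy.

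Three steps below are, to our knowledge, new, and they account for the simplification.
\begin{itemize}
\item[(i)] Necessity in the real case comes from the sign of the single function $|F(z,w)|-|F(z,\bar w)|$, where $F$ is the symbol (Lemma~\ref{main}). No theory of interlacing is involved, and the operator need not be real.
\item[(ii)] One remark on rational functions (Lemma~\ref{real}) handles complex operators, lines and circles together.
\item[(iii)] The transcendental symbol converges because Sz\'asz's inequality in one variable bounds its coefficients on a semicircle (\S\ref{ss32}).
\end{itemize}
The other steps are known. They are credited where they occur and are proved in full, including the case of Grace's theorem that we need. Besides elementary complex analysis we quote only Obreschkoff's theorem, and only in order to word the case of rank two as in \cite{BB}.

The results are stated in \S\ref{s2} and proved in \S\ref{s3}. Some remaining questions are listed in \S\ref{s4}.

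\section{Main Results}\label{s2}

\subsection{Hyperbolicity and Stability Preservers}\label{ss21}

Let $H=\{z\in\CC:\Im z>0\}$.

\begin{definition}
A polynomial in $k$ variables is \emph{stable} if it has no zero in $H^k$. The stable polynomials form the set $\HH_k(\CC)$, and those with real coefficients form $\HH_k(\RR)$. Their locally uniform limits on $\CC^k$ form $\HC_k(\CC)$ and $\HC_k(\RR)$. The members of $\HH_1(\RR)$, which are the non-zero real polynomials with only real zeros, are called \emph{hyperbolic}. Two of them \emph{interlace} if their zeros, with multiplicity, can be merged into a non-decreasing list in which they alternate. An operator \emph{preserves} stability (hyperbolicity) if the image of each stable (hyperbolic) polynomial is stable (hyperbolic) or zero.
\end{definition}

\begin{notation}
The spaces of polynomials of degree at most $n\ge0$ are $\RR_n[z]$ and $\CC_n[z]$. Real operators are extended to complex polynomials by linearity, and all operators treat a second variable $w$ as a constant.
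\end{notation}

\begin{theorem}\label{hyp}
A linear operator $T:\RR_n[z]\to\RR[z]$ preserves hyperbolicity exactly when at least one of the following holds:
\begin{itemize}
\item[(a)] $Tf=\alpha(f)P+\beta(f)Q$ for real linear functionals $\alpha,\beta$ and interlacing hyperbolic polynomials $P,Q$;
\item[(b)] $T[(z+w)^n]\in\HH_2(\RR)$;
\item[(c)] $T[(z-w)^n]\in\HH_2(\RR)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{hypC}
A linear operator $T:\CC_n[z]\to\CC[z]$ sends $\pi_n(\RR)$ into $\pi(\RR)\cup\{0\}$ exactly when at least one of the following holds:
\begin{itemize}
\item[(a)] $Tf=\alpha(f)P$ for a complex linear functional $\alpha$ and a hyperbolic $P$;
\item[(b)] $T=\eta T_0$, where $\eta\in\CC$ and $T_0$ is a real operator satisfying (a), (b) or (c) of Theorem~\ref{hyp}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{stab}
A linear operator $T:\CC_n[z]\to\CC[z]$ preserves stability exactly when at least one of the following holds:
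\begin{itemize}
\item[(a)] $Tf=\alpha(f)P$ for a complex linear functional $\alpha$ and a stable $P$;
\item[(b)] $T[(z+w)^n]\in\HH_2(\CC)$.
\end{itemize}
\end{theorem}

In unbounded degree there are two forms of the answer. In both, ``the form (a)'' is understood with functionals defined on all polynomials.

\begin{corollary}[Algebraic Characterization]\label{alg}
A linear operator $T$ on $\CC[z]$ preserves stability exactly when it has the form (a) of Theorem~\ref{stab}, or $T[(z+w)^n]\in\HH_2(\CC)\cup\{0\}$ for every $n$.

A linear operator $T$ on $\RR[z]$ preserves hyperbolicity exactly when it has the form (a) of Theorem~\ref{hyp}, or, for one fixed sign, $T[(z\pm w)^n]\in\HH_2(\RR)\cup\{0\}$ for every $n$.
\end{corollary}

\begin{theorem}[Transcendental Characterization]\label{trans}
Consider the formal series
\[
G_T(z,w)=\sum_{k\ge0}\frac{(-1)^kT(z^k)}{k!}\,w^k .
\]
A linear operator $T$ on $\CC[z]$ preserves stability exactly when it has the form (a) of Theorem~\ref{stab}, or $G_T\in\HC_2(\CC)$.

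A linear operator $T$ on $\RR[z]$ preserves hyperbolicity exactly when it has the form (a) of Theorem~\ref{hyp}, or one of $G_T(z,w)$ and $G_T(z,-w)$ lies in $\HC_2(\RR)$.
\end{theorem}

\subsection{Preservers for a Closed Circular Domain or Its Boundary}\label{ss22}

Fix a M\"obius transformation $\Phi(z)=(az+b)/(cz+d)$. Let $C$ and $C^r$ be the sets of $z\in\CC$ with $\Phi(z)\in H$ and $\Phi(z)\in-H$, and put $C'=\CC\setminus C$. As in \cite{BB}, we take $c=0$ when $C$ is a half-plane.

\begin{notation}
Let $\phi_n$ be the automorphism $f\mapsto(cz+d)^nf(\Phi(z))$ of $\CC_n[z]$. For an operator $T$ defined on $\CC_n[z]$, put
\[
K_n^\pm(z,w)=T\big[\big((az+b)(cw+d)\pm(aw+b)(cz+d)\big)^n\big].
\]
\end{notation}

\begin{definition}\label{full}
Let $D$ be $C$ or $C^r$. We call $K_n^\pm$ \emph{fully $D$-stable} if it has no zero in $D\times D$ and, in case $D$ is the exterior of a disk, it has degree $n$ in $w$.
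\end{definition}

\begin{theorem}\label{domain}
A linear operator $T:\CC_n[z]\to\CC[z]$ sends $\pi_n(C')\setminus\pi_{n-1}(C')$ into $\pi(C')\cup\{0\}$ exactly when at least one of the following holds:
\begin{itemize}
\item[(a)] $Tf=\alpha(f)P$ for a linear functional $\alpha$ and some $P\in\pi(C')$;
\item[(b)] $K_n^+$ is fully $C$-stable.
\end{itemize}
\end{theorem}

\begin{theorem}\label{boundary}
A linear operator $T:\CC_n[z]\to\CC[z]$ sends $\pi_n(\partial C)\setminus\pi_{n-1}(\partial C)$ into $\pi(\partial C)\cup\{0\}$ exactly when at least one of the following holds:
\begin{itemize}
\item[(a)] $Tf=\alpha(f)P$ for a linear functional $\alpha$ and some $P\in\pi(\partial C)$;
\item[(b)] $\phi_m^{-1}T\phi_n=\eta T_0$, where $m$ is the largest degree in the range of $T$, $\eta\in\CC$, and $T_0$ has the form (a) of Theorem~\ref{hyp};
\item[(c)] $K_n^+$ is fully $C$-stable and fully $C^r$-stable;
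\item[(d)] $K_n^-$ is fully $C$-stable and fully $C^r$-stable.
\end{itemize}
\end{theorem}

\begin{remark}\label{r1}
The degree condition of Definition~\ref{full} accounts for the point $w=\infty$, in the spirit of \cite{Le}. It is missing from \cite[Theorems~7 and~8]{BB}, but it cannot be dropped. Take $\Phi(z)=\frac i2(z+i)/(z-i)$, so that $C=\{|z|>1\}$ and $K_n^+=i^nT[(1+zw)^n]$. For $n=2$ and $Tf=2f-zf'$ we get $K_2^+=-2(1+zw)$, which has no zero in $C\times C$ or in $C^r\times C^r$. Yet $T(z^2+z+1)=z+2$.
\end{remark}

\begin{corollary}\label{all}
Let $\Omega$ be $C'$ or $\partial C$. A linear operator $T$ on $\CC[z]$ sends $\pi(\Omega)$ into $\pi(\Omega)\cup\{0\}$ exactly when each of its non-zero restrictions to the spaces $\CC_n[z]$ satisfies one of the alternatives in Theorem~\ref{domain} or Theorem~\ref{boundary}, respectively. Unless $\Omega$ is a closed disk, the alternative can be chosen independently of $n$.
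\end{corollary}

\begin{remark}\label{r2}
The last exception, which is not made in \cite[Corollary~3]{BB}, is needed. With $\Phi$ as in Remark~\ref{r1}, let $T(1)=1$, $T(z)=-\frac12$ and $T(z^k)=2^{k^2}z^k$ for $k\ge2$. Polynomials of degree at most one go to constants. If $f\in\pi(C')$ is monic of degree $n\ge2$, its coefficients are bounded by $\binom nk$, so the leading term of $Tf$ dominates the others on $|z|\ge1$. Thus $T$ is a preserver. But (a) fails for $n=2$, and (b) fails for $n=1$ because $K_1^+=i(1-w/2)$.
\end{remark}

\section{Proofs of the Main Results}\label{s3}

\subsection{Hyperbolic and Stable Polynomials}\label{ss31}

Let $U\subseteq\CC$ be a domain, that is, a non-empty connected open set. Write $Z(U)$ for the set of complex polynomials that either have no zero in $U$ or vanish identically. By Hurwitz's theorem, a locally uniform limit of zero-free holomorphic functions on a domain in $\CC^k$ is zero-free or identically zero. In particular $Z(U)\cap\CC_m[z]$ is closed for each $m$.

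On a linear space contained in $Z(U)$, evaluation at a point of $U$ is an injective linear map into $\CC$ (compare \cite[\S2]{BC}). Hence
\begin{equation}\label{dim}
\text{\emph{a real (complex) linear space in $Z(U)$ has dimension at most two (one).}}
\end{equation}
Obreschkoff's theorem \cite{Ob}, \cite[\S2.3]{Wa} states that two hyperbolic polynomials interlace if and only if all their real linear combinations are hyperbolic or zero. So in Theorems~\ref{hyp} and~\ref{stab}, and likewise in unbounded degree, the form (a) means precisely that the range of $T$ lies in $Z(H)$.

The first lemma is Grace's theorem \cite{Gr} for a half-plane. We recall the classical proof by Laguerre's polar derivative \cite[Chap.~3]{RS}.

\begin{lemma}\label{grace}
Let $L$ be a linear functional on $\CC_n[z]$ such that $L[(z+w)^n]\ne0$ for all $w\in H$. Then $L[(z+w_1)\cdots(z+w_n)]\neq0$ for all $w_1,\dots,w_n\in H$.
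\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Let $n\ge1$, $p(w)=L[(z+w)^n]$ and $w\in H$. Then
\begin{equation}\label{polar}
L\big[(z+w_n)(z+w)^{n-1}\big]=p(w)\big(1-(w-w_n)\mu\big),\qquad\mu=\frac{p'(w)}{np(w)}.
\end{equation}
The M\"obius map $r\mapsto1/(w-r)$ takes $\{\Im r\le0\}\cup\{\infty\}$ onto a closed disk $\Delta$. The number $\mu$ is the average of the images of the zeros of $p$, where $\infty$ is counted $n-\deg p$ times. So $\mu\in\Delta$, whereas the image of $w_n$ is not in $\Delta$. Hence \eqref{polar} is non-zero, and induction applies to the functional $f\mapsto L[(z+w_n)f]$ on $\CC_{n-1}[z]$.
\end{proof}

The next lemma is the core of the classification.

\begin{lemma}\label{main}
Let $U$ be a domain, let $T:\CC_n[z]\to\CC[z]$ be linear, and put $F(z,w)=T[(z+w)^n]$.
\begin{itemize}
\item[(i)] $T$ sends all stable polynomials of $\CC_n[z]$ into $Z(U)$ if and only if $T(\CC_n[z])\subseteq Z(U)$, or $F$ has no zero in $U\times H$.
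\item[(ii)] $T$ sends all hyperbolic polynomials of $\RR_n[z]$ into $Z(U)$ if and only if $T(\RR_n[z])\subseteq Z(U)$, or $F$ has no zero in $U\times H$, or $F$ has no zero in $U\times(-H)$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Sufficiency.} Suppose that $F$ has no zero in $U\times H$. Apply Lemma~\ref{grace} to $L(f)=(Tf)(\zeta)$ for each $\zeta\in U$. It shows that $Tf\in Z(U)$ whenever $f$ has degree $n$ and all its zeros in $-H$. Any stable $f\in\CC_n[z]$ is the limit, as $\epsilon\downarrow0$, of the polynomials $(1-i\epsilon z)^{n-\deg f}f(z+i\epsilon)$, which are of this kind. So $Tf\in Z(U)$. If instead $F$ has no zero in $U\times(-H)$, apply this to the operator $T^-f=T[f(-z)]$, whose symbol is $(-1)^nF(z,-w)$, and note that $z\mapsto-z$ preserves hyperbolicity.

\emph{Necessity in} (i). Here we argue as in \cite[Lemma~1]{BB}. Suppose that $F(\zeta,\omega)=0$ with $(\zeta,\omega)\in U\times H$, and put $h=(z+\omega)^n$. For each $g\in\CC_n[z]$, the polynomial $h+\epsilon g$ is stable for all small $\epsilon\ge0$. In particular $Th\in Z(U)$. Since $(Th)(\zeta)=0$, we obtain
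\begin{equation}\label{kill}
Th=0,\qquad\text{and so}\qquad Tg=\epsilon^{-1}T(h+\epsilon g)\in Z(U)\quad\text{for small }\epsilon>0.
\end{equation}

\emph{Necessity in} (ii). Consider the continuous function
\[
|F(z,w)|-|F(z,\bar w)|
\]
on the connected set $U\times H$. If it is positive throughout, then $F$ has no zero in $U\times H$. If it is negative throughout, then $F$ has no zero in $U\times(-H)$. Otherwise it vanishes at some point $(\zeta,\omega)$, and we can choose $\theta\in\RR$ with $e^{i\theta}F(\zeta,\omega)+e^{-i\theta}F(\zeta,\bar\omega)=0$. This says that $(Th)(\zeta)=0$ for the real polynomial
\[
h(z)=e^{i\theta}(z+\omega)^n+e^{-i\theta}(z+\bar\omega)^n .
\]
For real $x$ we have $h(x)=2|x+\omega|^n\cos\big(\theta+n\arg(x+\omega)\big)$, and $\arg(x+\omega)$ runs through $(0,\pi)$. So $h$ changes sign at least $n-1$ times. For each $g\in\RR_n[z]$ the same is true of $h+\epsilon g$ for all small $\epsilon\ge0$. As non-real zeros come in pairs, $h+\epsilon g$ is hyperbolic or zero. Thus \eqref{kill} holds again, and $T(\RR_n[z])\subseteq Z(U)$.
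\end{proof}

\begin{proof}[Proof of Theorems~\ref{hyp} and~\ref{stab}]
Take $U=H$ in Lemma~\ref{main}.
\end{proof}

\begin{lemma}\label{real}
Let $\Gamma$ be a line or a circle. Suppose that a linear operator $T:\CC_n[z]\to\CC[z]$ of rank at least two sends all hyperbolic polynomials of $\RR_n[z]$ into $\pi(\Gamma)\cup\{0\}$. Then there is $p\in\pi(\Gamma)\cap T(\RR_n[z])$ such that, for every $g\in\RR_n[z]$, the rational function $R_g=Tg/p$ is real on $\Gamma$ away from its poles.
\end{lemma}

\begin{proof}
The polynomials with $n$ simple real zeros form a non-empty open subset of $\RR_n[z]$, so one of them, say $f$, has $p=Tf\ne0$. Suppose that $R_g$ is not constant. For every large real $t$, the function $R_g$ takes the value $t$ at some point of $\CC$ where $p\ne0$. That point is a zero of $T(tf-g)\not\equiv0$, and $tf-g$ is hyperbolic, so the point lies on $\Gamma$. A rational function that is real at infinitely many points of $\Gamma$ is real on $\Gamma$. Finally, the $g$ with $R_g$ constant form a proper subspace of $\RR_n[z]$, by the assumption on the rank. The remaining $g$ therefore span $\RR_n[z]$.
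\end{proof}

\begin{proof}[Proof of Theorem~\ref{hypC}]
The members of $\pi(\RR)$ are the non-zero complex multiples of hyperbolic polynomials, so sufficiency follows from Theorem~\ref{hyp}. A preserver of rank at most one satisfies (a). For larger rank use Lemma~\ref{real} with $\Gamma=\RR$, and write $p=\eta P$ with $P$ real. Then $\eta^{-1}T$ is a real operator, and Theorem~\ref{hyp} applies to it.
\end{proof}

To pass to unbounded degree we need one more standard fact.

\begin{lemma}\label{diff}
If $\Im\xi\le0$, then $\partial_w+\xi$ maps $\HH_2(\CC)\cup\{0\}$ into itself.
\end{lemma}

\begin{proof}
Let $E\in\HH_2(\CC)$ and $z,w\in H$. Then $\partial_wE/E=\sum1/(w-r)$, summed over the zeros $r$ of $E(z,\cdot)$, so $\Im(\partial_wE/E)\le0$. This settles the case $\Im\xi<0$, and Hurwitz's theorem gives the rest.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{alg}]
If $T[(z\pm w)^n]=0$, then $T$ vanishes on $\CC_n[z]$. So sufficiency follows from Theorems~\ref{hyp} and~\ref{stab}. Conversely, for a preserver one alternative of the relevant theorem holds for infinitely many $n$. If it is (a), then the whole range of $T$ lies in $Z(H)$. A condition on the symbol passes to all smaller $n$ by Lemma~\ref{diff}, since $\partial_wT[(z\pm w)^n]=\pm nT[(z\pm w)^{n-1}]$.
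\end{proof}

\subsection{The Transcendental Characterization}\label{ss32}

We use Sz\'asz's inequality \cite{Sz}, with the statement and proof given by Knese \cite{Kn}.

\begin{lemma}\label{szasz}
If $p(w)=1+a_1w+a_2w^2+\cdots$ is a stable polynomial, then
\[
|p(w)|\le\exp\!\big(\Re(a_1w)+\tfrac12(|a_1|^2-2\Re a_2)|w|^2\big),\qquad w\in\CC.
\]
\end{lemma}

\begin{proof}
Write $p=\prod(1+s_jw)$ with $\Im s_j\le0$. Multiply the inequalities $|1+s_jw|^2\le\exp(2\Re(s_jw)+|s_jw|^2)$, and use
\[
|a_1|^2-2\Re a_2-\sum_j|s_j|^2=4\sum_{j<k}\Im s_j\,\Im s_k\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans}]
We begin with the complex case. The form (a) is clearly sufficient. Suppose that $G_T$ is the locally uniform limit of stable polynomials $E_j$, and let $f$ be stable. Following the idea of Lieb and Sokal \cite{LS}, let $f$ act as a differential operator:
\[
Tf=\big(f(-\partial_w)G_T\big)(z,0)=\lim_{j\to\infty}\big(f(-\partial_w)E_j\big)(z,0).
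\]
Up to a constant, $f(-\partial_w)$ is a product of factors $\partial_w+\xi$ with $\Im\xi\le0$. So $f(-\partial_w)E_j$ is stable or zero by Lemma~\ref{diff}. By Hurwitz's theorem the same holds for its restriction to $w=0$, and then for $Tf$.

Conversely, let $T$ be a stability preserver not of the form (a). Write $G_T=\sum P_k(z)w^k$. Each $P_k$ is a multiple of $T(z^k)$, hence stable or zero. Let $P_\ell$ be the first that is not zero, and for $n>\ell$ put
\[
G_n(z,w)=T\big[(1-zw/n)^n\big]=\sum_{k\ge\ell}\theta_{n,k}P_k(z)w^k,\qquad\theta_{n,k}=\prod_{j=0}^{k-1}\Big(1-\frac jn\Big).
\]
The numbers $\theta_{n,k}$ lie in $[0,1]$, do not increase with $k$, and tend to $1$ as $n\to\infty$. Since $G_n=(-w/n)^nT[(z-n/w)^n]$ and $w\mapsto-n/w$ preserves $H$, Corollary~\ref{alg} shows that $G_n$ is stable. It remains to prove that $G_n\to G_T$ locally uniformly.

Take $r,\rho>0$ such that $P_\ell$ has no zero on $|z|=r$. For $z\in H$ with $|z|=r$, apply Lemma~\ref{szasz} to
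\[
w\longmapsto\frac{G_n(z,w)}{\theta_{n,\ell}P_\ell(z)w^\ell}.
\]
Its coefficients satisfy $|a_j|\le|P_{\ell+j}(z)/P_\ell(z)|$, so $a_1$ and $a_2$ are bounded independently of $z$ and $n$. Hence there is $M$ with $|G_n(z,w)|\le M$ for all these $z$, all $|w|\le2\rho$ and all $n>\ell$. Cauchy's estimate, followed by $n\to\infty$, gives
\[
|P_k(z)|\le M(2\rho)^{-k},\qquad k\ge0,
\]
on the upper half of the circle $|z|=r$. Factoring $P_k$ shows that $|P_k(\bar z)|\le|P_k(z)|$ for $z\in H$. So the bound holds on the whole circle, and by the maximum principle on $|z|\le r$. Therefore $G_T$ converges for $|z|\le r$, $|w|\le\rho$, and there
\[
|G_T-G_n|\le M\sum_{k\ge0}(1-\theta_{n,k})2^{-k}\longrightarrow0 .
\]
As $r$ and $\rho$ can be arbitrarily large, $G_T\in\HC_2(\CC)$.

Now let $T$ be real, and let $T^-f=T[f(-z)]$, so that $G_{T^-}(z,w)=G_T(z,-w)$. By Corollary~\ref{alg}, an operator $T$ not of the form (a) of Theorem~\ref{hyp} preserves hyperbolicity if and only if $T$ or $T^-$ preserves stability. Neither of them has the form (a) of Theorem~\ref{stab}, so the complex case applies, and the polynomials $G_n$ are real.
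\end{proof}

\subsection{Closed Circular Domains and Their Boundaries}\label{ss33}

Since Lemma~\ref{main} allows any target domain, we change variables in the source only. Put
\[
S=T\phi_n,\qquad F(z,w)=S[(z+w)^n]=T\big[\big(az+b+w(cz+d)\big)^n\big].
\]

\begin{lemma}\label{dict}
\begin{itemize}
\item[(i)] $T$ has the mapping property of Theorem~\ref{domain} if and only if $S$ sends the stable polynomials of $\CC_n[z]$ into $Z(C)$. It has that of Theorem~\ref{boundary} if and only if $S$ sends the hyperbolic ones into $Z(C)\cap Z(C^r)$.
\item[(ii)] $K_n^\pm$ is fully $C$-stable if and only if $F$ has no zero in $C\times(\pm H)$. It is fully $C^r$-stable if and only if $F$ has no zero in $C^r\times(\mp H)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Give a non-zero $f\in\CC_n[z]$ a zero of order $n-\deg f$ at $\infty$. The zeros of $\phi_nf$ are then the preimages under $\Phi$ of those of $f$. So $\phi_n$ maps the stable polynomials onto those whose $n$ zeros avoid $\Phi^{-1}(H)$, and it maps $\pi_n(\RR)$ onto those whose $n$ zeros lie on $\Phi^{-1}(\RR\cup\{\infty\})$. The members of these two sets with no zero at $\infty$ form dense subsets, namely $\pi_n(C')\setminus\pi_{n-1}(C')$ and $\pi_n(\partial C)\setminus\pi_{n-1}(\partial C)$. Now use Hurwitz's theorem.

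(ii) We have $K_n^\pm(z,w)=(cw+d)^nF(z,\pm\Phi(w))$, and $cw+d\ne0$ off $\partial C$. Also $\Phi$ maps $C$ onto $H$ and $C^r$ onto $-H$, except that the value $a/c$ is missed on the exterior $D$ of a disk. In that case suppose that $K_n^\pm$ has no zero in $D\times D$. Then $F(z,\pm a/c)\in Z(D)$ by Hurwitz's theorem, so this polynomial is zero-free in $D$ exactly when it is not identically zero. But $c^nF(z,\pm a/c)$ is the coefficient of $w^n$ in $K_n^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{domain}]
Apply Lemma~\ref{main}(i) to $S$ with $U=C$, and use Lemma~\ref{dict} and \eqref{dim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}]
By Lemma~\ref{dict}, conditions (a) and (b) are clearly sufficient, and (c) and (d) are sufficient by Lemma~\ref{main}(ii) with $U=C$ and with $U=C^r$.

Conversely, a preserver of rank at most one satisfies (a). For larger rank, apply Lemma~\ref{real} to $S$ and $\Gamma=\partial C$, obtaining $p$ and $R_g=Sg/p$. Let $z^*$ be the reflection of $z$ in $\partial C$. By the reflection principle,
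\begin{equation}\label{refl}
R_g(z^*)=\overline{R_g(z)}\quad(g\in\RR_n[z]),\qquad\text{hence}\qquad\frac{F(z^*,\bar w)}{p(z^*)}=\overline{\left(\frac{F(z,w)}{p(z)}\right)}.
\end{equation}
Write $\{C,C^r\}=\{D,D^r\}$ with $D$ convex, so that reflection maps $D^r$ into $D$. Apply Lemma~\ref{main}(ii) to $S$ with $U=D$. If $F$ has no zero in $D\times(\pm H)$ for one of the signs, then by \eqref{refl} it has none in $D^r\times(\mp H)$. This is (c) or (d).

Otherwise $S(\RR_n[z])\subseteq Z(D)$, and by \eqref{refl} every non-zero $Sg$ with $g$ real lies in $\pi(\partial C)$. If $\partial C$ is a circle, then $R_g$ is finite and non-zero at its center, hence at $\infty$. All these $Sg$ then have the degree of $p$, which must be $m$. So for both lines and circles, the polynomials $\phi_m^{-1}Sg$ have only real zeros. Write $\phi_m^{-1}p=\eta P$ with $P$ real, and put $T_0=\eta^{-1}\phi_m^{-1}S$. Then $T_0g=P\cdot(R_g\circ\Phi^{-1})$ is real on $\RR$. Thus $T_0$ is a real operator with $T_0(\RR_n[z])\subseteq Z(H)$, which is (b).
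\end{proof}

\begin{proof}[Proof of Corollary~\ref{all}]
The first assertion follows by applying the theorems in each degree. For the second, some alternative holds for infinitely many $n$, and (a) always passes to smaller $n$.

If $C$ is a half-plane, then $c=0$, so (b) of Theorem~\ref{boundary} also passes to smaller $n$. Moreover $\partial_wK_n^\pm=\pm nad\,K_{n-1}^\pm$, so the conditions on symbols pass down by Lemma~\ref{diff}, after an affine change of variables.

If $\Omega=C'$ and $C$ is a disk, then $v=-a/c$ lies in $H$, and $az+b+v(cz+d)$ is a non-zero constant. So the polynomial $F$ for degree $k\le n$ is a non-zero multiple of $S[(z+w)^k(z+v)^{n-k}]$. If (b) holds in degree $n$, this has no zero in $C\times H$, by Lemma~\ref{grace}.

Finally let $\Omega$ be a circle, which we may take to be $|z|=1$, and let $T$ have rank at least two. We show that $T$ is a product-composition operator; Gibson and Lamoureux \cite{GL} reached the same conclusion for polynomials without zeros in a bounded domain. For large $n$ apply Lemma~\ref{real} to $T\phi_n$, formed for the moment with $\Phi(z)=i(1+z)/(1-z)$. Conjugating the coefficients of $g$ leaves $|T\phi_ng|$ unchanged on $\Omega$, and it turns $f=\phi_ng$ into $(-1)^nz^n\overline{f(1/\bar z)}$. Comparing $n$ with $n+1$, we find that $|T(zf)|=|Tf|$ on $\Omega$ for all $f\in\CC[z]$.

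Linear functionals of equal modulus differ by a unimodular factor, so $T(z^k)=P\psi^k$ on $\Omega$, where $P=T(1)$ and $|\psi|=1$. Here $P\in\pi(\Omega)$, as $T\ne0$. The identity extends to $\CC$ with the rational function $\psi=T(z)/P$. Since $P\psi^k$ is a polynomial for every $k$, so is $\psi$. Hence $\psi=\gamma z^j$ with $|\gamma|=1$, and $j\ge1$ because of the rank. In particular $\psi$ maps each of $C$ and $C^r$ into itself. For the given $\Phi$ we now have $F=P\,(c\psi+d)^n(\Phi(\psi)+w)^n$, so (c) holds for every $n$ by Lemma~\ref{dict}.
\end{proof}

\section{Open Problems}\label{s4}

Of the regions proposed for further study in \cite{BB}, open circular domains were taken up by Melamud \cite{Me}, strips by Br\"and\'en and Chasse \cite{BC}, and intervals and half-lines, for a restricted class of operators, by Leake \cite{Le}. The present proof suggests two questions.

\begin{itemize}
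\item[(a)] Lemma~\ref{main}(ii) tests an operator only near the explicit polynomials $e^{i\theta}(z+\omega)^n+e^{-i\theta}(z+\bar\omega)^n$. Is there a comparably small test family for a sector, a half-line or an interval?
\item[(b)] For a closed disk, Corollary~\ref{all} answers Problem~\ref{pb1} one degree at a time, and by Remark~\ref{r2} the alternative may change with the degree. Can these preservers be described by a single generating function, as in Theorem~\ref{trans}?
\end{itemize}

\end{document}
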